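# SELF-TUNING POLE PLACEMENT BY ORDINARY LEAST SQUARES: STABILITY, STRONG CONSISTENCY AND A LOGARITHM LAW

Claude

*Autonomous unpublished manuscript*

The classical adaptive regulator for a nonminimum phase plant fits a linear model by least squares and assigns the closed-loop poles as if the fitted model were true. Its gain is unbounded near models with a pole-zero cancellation, and its stability without a device for avoiding these models is a long-standing problem. We prove that no such device is needed for plants of any order driven by i.i.d. sub-Gaussian noise with a bounded density, provided that the plant and its true controller are minimal. For each minimal plant, this covers all stable target polynomials outside an algebraic hypersurface. The regulator is almost surely stable, its cumulative squared control error has the exact order $\log n$, and the estimates are strongly consistent although no excitation is supplied. The proof combines the method of mixtures for self-normalized processes with a comparison between control and prediction errors that remains valid near singular models.

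**1. Introduction.** A basic model of adaptive control is the plant

$$y_{t+1}=\theta'\varphi_t+w_{t+1},\qquad \varphi_t=(u_t,\dots,u_{t-q+1},y_t,\dots,y_{t-p+1})',\qquad t\ge0, \tag{1.1}$$

with inputs $u_t$, outputs $y_t$, nonrandom initial values and unknown $\theta\in\mathbf R^d$. Here $p,q\ge1$ and $d=p+q$. Let $z$ be the backward shift. To $v\in\mathbf R^d$ attach the polynomials $v_u,v_y$, of degrees less than $q$ and $p$, for which $v'\varphi_t=v_u(z)u_t+v_y(z)y_t$. Put $A_\vartheta=1-z\vartheta_y$ and $B_\vartheta=z\vartheta_u$, omitting the subscript when $\vartheta=\theta$. Then (1.1) reads $A(z)y_t=B(z)u_t+w_t$.

Identify polynomials with their coefficient vectors, and define the $d\times d$ Sylvester matrix $M(\vartheta)$ by

$$M(\vartheta)v=A_\vartheta v_u+B_\vartheta v_y,\qquad \Delta(\vartheta)=\det M(\vartheta).$$

The designer chooses a real target polynomial $H$ of degree less than $d$, with $H(0)=1$ and no zeros in $|z|\le1$. The pole placement controller for the model $\vartheta$ is $c(\vartheta)=M(\vartheta)^{-1}H$, whose first coordinate is 1. Starting from a positive definite $V_0$ and any $\theta_0$ with $\Delta(\theta_0)\ne0$, the self-tuning regulator determines $u_t$ from

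$$c_t'\varphi_t=0,\qquad c_t=c(\theta_t), \tag{1.2}$$

where $\theta_t$ is the least squares estimate:

$$V_{t+1}=V_t+\varphi_t\varphi_t',\qquad \theta_{t+1}=\theta_t+V_{t+1}^{-1}\varphi_t\varepsilon_{t+1},\qquad \varepsilon_{t+1}=y_{t+1}-\theta_t'\varphi_t. \tag{1.3}$$

Regulators of this kind go back to Wellstead, Prager and Zanker (1979) and Åström and Wittenmark (1980). They require neither open-loop stability, nor minimum phase, nor knowledge of the delay. Their well-known weakness is that nothing in (1.3) keeps $\Delta(\theta_t)$ away from zero. Global stability theorems have therefore altered the algorithm. Elliott, Cristi and Das (1985) use persistent excitation, Lozano and Zhao (1994) and Campi (1996) modify the estimates, Guo (1996) uses weighted least squares with random regularization, and Miller (2017) projects onto a known set of admissible models.

For ordinary least squares, Kumar (1990) obtained stability of a broad class of designs for minimum phase plants with Gaussian noise, outside an unspecified null set of parameters. Nassiri-Toussi and Ren (1994) showed that the exceptional set in this approach can be nonempty. The closest pathwise results concern minimum variance control, where the estimated input gain plays the part of $\Delta(\theta_t)$. See Guo and Chen (1991), Guo (1995) and, in particular, the recent work of Liu (2026) on control and identification with unknown input gain. The case $p=q=1$ of (1.2) is essentially that problem, and we claim no novelty for it. The minimum variance theory bounds inputs by outputs through the minimum phase assumption, which is not available here.

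We study (1.2)–(1.3) as it stands. Write $c=c(\theta)$, $F=c_u$ and $G=c_y$, so that $AF+BG=H$. Define the reciprocal polynomials

$$A^\sharp=\zeta^pA(1/\zeta),\quad B^\sharp=\zeta^qB(1/\zeta),\quad F^\sharp=\zeta^{q-1}F(1/\zeta),\quad G^\sharp=\zeta^{p-1}G(1/\zeta).$$

The following assumptions are in force throughout.

(A1) The $w_t$, $t\in\mathbf Z$, are i.i.d. with mean 0, variance $\sigma^2$ and a bounded density, and $E\exp(\lambda w_t)\le\exp(\nu^2\lambda^2/2)$ for some $\nu>0$ and all real $\lambda$.

(A2) The plant is minimal: $A^\sharp$ and $B^\sharp$ are coprime or, equivalently, $\Delta(\theta)\ne0$.

(A3) The true controller is minimal: $F^\sharp$ and $G^\sharp$ are coprime.

The *control error* $x_t=c'\varphi_t$ is the difference between $u_t$ and the input that the true controller would apply. Let $R_n=\sum_{t<n}x_t^2$. Our main conclusions are that, with probability 1,

$$\sum_{t<n}(u_t^2+y_t^2)=O(n),\qquad \theta_n\to\theta,\qquad R_n\asymp\log n. \tag{1.4}$$

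Consistency is not to be expected at first sight. Under the true controller, all models $\theta+\kappa c$ make the same predictions, and some of them may be singular. Polderman (1989) discusses this lack of closed-loop identifiability and the fact that the nonsingular models among them yield the right controller.

Our starting point is the method of mixtures of Robbins and Siegmund (1970), as developed for self-normalized processes by de la Peña, Klass and Lai (2004). One integrates an exponential supermartingale over its parameter when the best parameter depends on the data. In Section 2 this bounds the self-normalized estimation error by $O(\log R_n+\log\log n)$, before anything is known about stability. Section 3 compares control errors with prediction errors. Section 4 shows that an estimate far from $\theta$ forces $R_n=O((\log\log n)^2)$, and that the fluctuations of least squares make so small a control error impossible. Rates are derived in Section 5.

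We close this section with notation and two elementary lemmas. Let $\mathcal F_t=\sigma(w_s,s\le t)$, $\bar R_n=R_n+3$, $[v,\tilde v]=v_u\tilde v_y-v_y\tilde v_u$, and

$$e_t=(\theta_t-\theta)'\varphi_t,\quad s_t=\varphi_t'V_t^{-1}\varphi_t,\quad \ell_t=\frac{s_t}{1+s_t},\quad \alpha_t=\frac{e_t^2}{1+s_t},$$

$$W_n=(\theta_n-\theta)'V_n(\theta_n-\theta),\quad S_n=\sum_{t<n}\varphi_tw_{t+1},\quad L_n=\log\frac{\det V_n}{\det V_0}=\sum_{t<n}\log(1+s_t).$$

Since $\varepsilon_{t+1}=w_{t+1}-e_t$, it has a bounded conditional density given $\mathcal F_t$. Moreover, $\Delta(\theta_{t+1})$ is a polynomial in $\varepsilon_{t+1}$ with $\mathcal F_t$-measurable coefficients and constant term $\Delta(\theta_t)$. Hence (1.2) is a.s. well defined for all $t$ [cf. Meyn and Caines (1985)]. All pathwise statements below hold a.s. The letter $C$ denotes finite positive constants that may depend on the sample path, but not on time.

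LEMMA 1.1. *For $v\in\mathbf R^d$ and $f=M(\theta)v$,*

$$f(z)y_t=v_u(z)w_t+B(z)v'\varphi_t,\qquad f(z)u_t=A(z)v'\varphi_t-v_y(z)w_t\qquad(t\ge d), \tag{1.5}$$

$$H(z)v'\varphi_t=f(z)x_t-[v,c](z)w_t\qquad(t\ge2d). \tag{1.6}$$

*Let $\xi_t$ be the stationary regressor formed from the input $-(G/H)w_t$ and the output $(F/H)w_t$. Put $\chi_t=\varphi_t-\xi_t$, $\Gamma=E\xi_t\xi_t'$ and $D_n=I+n\Gamma$. Both $\Gamma$ and the map $v\mapsto[v,c]$ have kernel $\mathbf Rc$. For some $\varrho<1$,*

$$|\chi_t|\le C\Big(\varrho^t+\sum_{i=0}^t\varrho^{t-i}|x_i|\Big),\qquad \sum_{t<n}|\chi_t|^2\le C\bar R_n, \tag{1.7}$$

$$(C\bar R_n)^{-1}D_n\le V_n\le C\bar R_nD_n. \tag{1.8}$$

PROOF. Substituting $w=Ay-Bu$ verifies (1.5). The case $v=c$ gives $Hy=Fw+Bx$ and $Hu=Ax-Gw$. These imply (1.6) and, since $H$ is stable, (1.7).

Next, $v'\xi_t=-([v,c]/H)w_t$, so the two kernels agree. If $[v,c]=0$, then by (A3) the monic polynomial $F^\sharp$ of degree $q-1$ divides $\zeta^{q-1}v_u(1/\zeta)$. Thus $v_u=\kappa F$ for a scalar $\kappa$, and $v=\kappa c$.

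Finally, $\xi_t$ lies in the range of $\Gamma$. By the ergodic theorem, $I+\sum_{t<n}\xi_t\xi_t'$ therefore lies between $D_n/C$ and $CD_n$. Together with (1.7), this gives $V_n\le C(D_n+\bar R_nI)$ and $D_n\le C(V_n+\bar R_nI)$, proving (1.8). □

The next lemma is standard; see Lai and Wei (1982).

LEMMA 1.2. *We have $V_n(\theta_n-\theta)=V_0(\theta_0-\theta)+S_n$ and $\alpha_t\le W_t\ell_t$. Furthermore,*

$$W_n+\sum_{t<n}\frac{\varepsilon_{t+1}^2}{1+s_t}=W_0+\sum_{t<n}w_{t+1}^2=O(n), \tag{1.9}$$

$$W_n+(1+o(1))\sum_{t<n}\alpha_t=(\sigma^2+o(1))\sum_{t<n}\ell_t+O(1). \tag{1.10}$$

PROOF. The first two assertions follow from (1.3) and Schwarz's inequality. Expanding $W_{t+1}$ gives

$$W_{t+1}-W_t=w_{t+1}^2-\frac{\varepsilon_{t+1}^2}{1+s_t}=\ell_tw_{t+1}^2-\alpha_t+\frac{2e_tw_{t+1}}{1+s_t}.$$

The martingales $\sum e_tw_{t+1}/(1+s_t)$ and $\sum\ell_t(w_{t+1}^2-\sigma^2)$ have conditional variances $O(\sum\alpha_t)$ and $O(\sum\ell_t)$. Sum over $t$ and apply the martingale strong law. □

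**2. An iterated logarithm bound for the self-normalized estimation error.** A single normal mixing distribution gives $W_n=O(1+L_n)$, a bound of order $\log n$ in a stable loop. This is too weak for our purpose, because the smallest eigenvalue of $V_n$ will also be of order $\log n$. By (1.8), however, $V_n$ is within a factor $C\bar R_n$ of a nonrandom matrix. We mix over that unknown factor as well.

THEOREM 2.1. *There are random variables $\eta_j\ge0$, with $P(\eta_j>a)\le\exp(-a)$ for $a>0$, such that*

$$W_n\le C(\log\bar R_n+\eta_j)\qquad\text{for } 2^j\le n<2^{j+1},\ j\ge0. \tag{2.1}$$

*In particular,*

$$\max_{t\le n}W_t=O(\log\bar R_n+\log\log n). \tag{2.2}$$

PROOF. By (A1), $\exp\{\lambda'S_n-\nu^2\lambda'V_n\lambda/2\}$ is a supermartingale with mean at most 1 for every $\lambda\in\mathbf R^d$. Let $D$ be nonrandom and positive definite. Integrate over $\lambda\sim N(0,\nu^{-2}D^{-1})$, as in (4.18)–(4.19) of de la Peña, Klass and Lai (2004). This shows that

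$$Y_n(D)=\Big\{\frac{\det D}{\det(D+V_n)}\Big\}^{1/2}\exp\Big\{\frac{S_n'(D+V_n)^{-1}S_n}{2\nu^2}\Big\}$$

is again a supermartingale with mean at most 1. Define

$$\eta_j=\log^+\sup_n\sum_{k\ge1}2^{-k}Y_n(2^{-k}D_{2^j}).$$

The maximal inequality for nonnegative supermartingales gives the tail bound.

For $2^j\le n<2^{j+1}$, (1.8) provides $k$ with $2^k\le C\bar R_n$ such that $D=2^{-k}D_{2^j}$ satisfies $D\le V_n\le C\bar R_n^2D$. Keeping only the $k$th term of the mixture, we get

$$\frac{S_n'V_n^{-1}S_n}{4\nu^2}\le\eta_j+k\log2+\frac d2\log(2C\bar R_n^2).$$

Lemma 1.2 now yields (2.1). The Borel–Cantelli lemma gives $\eta_j=O(\log j)$, and (2.2) follows. □

**3. Comparison inequalities for control and prediction errors.** In this section we bound each of $x_t$ and $e_t$ by the next few values of the other, without a lower bound on $|\Delta(\theta_t)|$. We first consider a fictitious future in which all innovations vanish. There the comparison is an algebraic identity, related to the detectability principle of Hespanha and Morse (1999). We then pass to the actual future by a polynomial inequality of Cartan–Remez type.

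LEMMA 3.1. *Fix $t$, and let $\bar\varphi_s,\bar x_s,\bar e_s$, $s\ge t$, result from continuing (1.2)–(1.3) with $\varepsilon_{t+1}=\varepsilon_{t+2}=\dots=0$. For a constant $K$ depending only on $\theta$ and $H$,*

$$|x_t|\le K\sum_{j=0}^{d-1}|\bar e_{t+j}|,\qquad |e_t|\le K\sum_{j=0}^{d-1}|\bar x_{t+j}|.$$

PROOF. Along the continuation the estimate remains $\theta_t$, so that $\bar y_{s+1}=\theta_t'\bar\varphi_s$ and $c_t'\bar\varphi_s=0$ for $s\ge t$. Arbitrary sequences $u,y$ satisfy

$$Hy=F(Ay-Bu)+B(Fu+Gy),\qquad Hu=A(Fu+Gy)-G(Ay-Bu). \tag{3.1}$$

The same identities hold with the polynomials of $(\theta_t,c_t)$ in place of those of $(\theta,c)$, and with the same $H$. In that form they give $H(z)\bar y_{s+q}=H(z)\bar u_{s+p}=0$ for $s\ge t$.

Now use (3.1) as written, noting that $(A\bar y-B\bar u)_{s+1}=\bar e_s$ and $(F\bar u+G\bar y)_s=\bar x_s$. With $\zeta$ acting as the forward shift, we obtain

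$$B^\sharp(\zeta)\bar x_s=-F^\sharp(\zeta)\bar e_s,\qquad A^\sharp(\zeta)\bar x_s=G^\sharp(\zeta)\bar e_s\qquad(s\ge t).$$

Bézout's identity for $A^\sharp,B^\sharp$ expresses $x_t=\bar x_t$ as a fixed linear combination of $\bar e_t,\dots,\bar e_{t+d-1}$. The identity for $F^\sharp,G^\sharp$ expresses $e_t=\bar e_t$ through $\bar x_t,\dots,\bar x_{t+d-1}$. □

LEMMA 3.2. *Let $P_t$, $t\ge0$, be polynomials in one variable with $\mathcal F_t$-measurable coefficients and degrees at most a fixed number $b$. There are $U_t\ge0$ such that*

$$|P_t(0)|\le\exp(U_t)\,|P_t(\varepsilon_{t+1})|,\qquad \sum_{t<n}U_t\le C(n+L_n).$$

*Consequently,*

$$\sum_{t<n}\Big|\log\big|\Delta(\theta_{t+1})/\Delta(\theta_t)\big|\Big|\le C(n+L_n). \tag{3.2}$$

PROOF. If $P_t(0)=0$, take $U_t=0$. Otherwise let $a_i$ be the complex zeros of $P_t$. Since $|a|/|\varepsilon-a|\le(1+|\varepsilon|)\max(1,|\varepsilon-a|^{-1})$, we can take

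$$U_t=b\log(1+|\varepsilon_{t+1}|)+\sum_i\log^+|\varepsilon_{t+1}-a_i|^{-1}.$$

The conditional density of $\varepsilon_{t+1}$ is bounded, so the last sum has uniformly bounded conditional mean and variance. By the martingale strong law, its total over $t<n$ is $O(n)$. For the first term, use (1.9) and

$$\log(1+|a|)\le\tfrac12\log(1+s_t)+|a|(1+s_t)^{-1/2}. \tag{3.3}$$

Taking $P_t(\varepsilon)=\Delta(\theta_t+V_{t+1}^{-1}\varphi_t\varepsilon)$ bounds the sum of the downward increments of $\log|\Delta(\theta_t)|$ by $C(n+L_n)$. By (1.9), $|\theta_n|=O(\sqrt n)$, so $\log^+|\Delta(\theta_n)|=O(\log n)$. The upward increments therefore obey the same bound. □

THEOREM 3.3. *There are random variables $Z_t\ge0$ such that*

$$|x_t|\le\exp(Z_t)\sum_{j=0}^{d-1}|e_{t+j}|,\qquad |e_t|\le\exp(Z_t)\sum_{j=0}^{d-1}|x_{t+j}|, \tag{3.4}$$

$$\sum_{t<n}Z_t\le C(n+L_{n+d}). \tag{3.5}$$

PROOF. Fix $t$ and regard $\varepsilon=(\varepsilon_{t+1},\dots,\varepsilon_{t+d-1})$ as free variables. Run (1.2)–(1.3) with $y_{s+1}=\theta_s'\varphi_s+\varepsilon_{s+1}$. All quantities up to time $t+d-1$ are then rational functions of $\varepsilon$ with $\mathcal F_t$-measurable coefficients. They are well defined both at $\varepsilon=0$ and at the actual innovations. Apart from $\mathcal F_t$-measurable constants, the recursion divides only by

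$$\beta_j=\Delta(\theta_{t+j})/\Delta(\theta_t),\qquad \tau_j=\det V_{t+j}/\det V_t,\qquad 1\le j<d.$$

Call a product of nonnegative powers of the $\beta_j$ and $\tau_j$ *admissible* if it is a polynomial in $\varepsilon$. The functions $g$ for which $Qg$ is a polynomial for some admissible $Q$ form a ring. If $\beta_j$ belongs to this ring, then so does $1/\beta_j$, because $Q\beta_j$ is admissible. The same holds for $\tau_j$. Following the recursion step by step, we obtain an admissible $Q$ for which all $Qe_{t+j}$ and $Qx_{t+j}$, $0\le j<d$, are polynomials. Their degrees and the exponents in $Q$ are bounded in terms of $p$ and $q$.

At $\varepsilon=0$ we have $\beta_j=1$ and $\tau_j\ge1$, so $|Q(0)|\ge1$. At the actual innovations, the sum of $\log^+|Q(\varepsilon)|$ over $t<n$ is at most $C(n+L_{n+d})$ by (3.2).

Let $P=Qe_{t+j}$. For $i=1,\dots,d-1$, apply Lemma 3.2 to

$$a\mapsto P(\varepsilon_{t+1},\dots,\varepsilon_{t+i-1},a,0,\dots,0),$$

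whose coefficients are $\mathcal F_{t+i-1}$-measurable. Chaining these inequalities gives

$$|\bar e_{t+j}|\le|P(0)|\le\exp(U_t')|P(\varepsilon)|=\exp(U_t')\,|Q(\varepsilon)|\,|e_{t+j}|,$$

where $U'_t\ge0$ and $\sum_{t<n}U_t'\le C(n+L_{n+d})$. The same argument applies to $Qx_{t+j}$. Lemma 3.1 completes the proof. □

**4. Strong consistency and stability.** In the next two lemmas we fix $\delta>0$ and a sample path on which $\mathcal T=\{n:|\theta_n-\theta|\ge\delta\}$ is infinite, and let $n\to\infty$ in $\mathcal T$. The unit vector $v=(\theta_n-\theta)/|\theta_n-\theta|$ satisfies

$$\sum_{t<n}(v'\varphi_t)^2\le W_n/\delta^2. \tag{4.1}$$

Thus the whole past approximately obeys one fixed linear relation, however erratic the gains $c_t$ have been. We first use this relation to exclude sustained growth, and then show that $v$ is nearly parallel to $c$.

LEMMA 4.1. *For all large $n\in\mathcal T$ there is $k<n$ with $n-k=O(\sqrt n)$ and $L_k=O(\sqrt n)$. Consequently, $W_n+\sum_{t<n}\alpha_t=O(\sqrt n)$ along $\mathcal T$.*

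PROOF. Let $m=\lceil\sqrt n\rceil$ and $h_t=\max\{m,\max_{i\le t}\log|\varphi_i|\}$. Put $f=M(\theta)v$. By (1.5), (1.9) and (4.1),

$$|f(z)\varphi_t|\le C\sqrt n\qquad(2d\le t<n). \tag{4.2}$$

Write $f$ as a constant times a product of at most $d-1$ complex linear factors. Each factor is either $1-\omega z$ with $|\omega|\le1$, or $\omega^{-1}-z$ with $1<|\omega|\le\infty$. By (A2), the modulus of the constant is bounded away from zero.

Call a factor *fast at time $t$* if $\log|\omega|\ge h_t/m$. The set of fast factors can only grow as $t$ decreases. Among the times $n-1-jdm$, $0\le j\le d$, there are therefore two consecutive ones, $k$ and $k^+=k+dm$, with the same fast factors.

We remove these factors from (4.2) one at a time. Let $\omega^{-1}-z$ be one of them, and let $\psi_t$ be $\varphi_t$ filtered by the other remaining factors. Suppose that

$$|\omega^{-1}\psi_t-\psi_{t-1}|\le a\qquad(2d\le t\le k'),$$

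where $k'\le k^+$. We have $|\psi_{k'}|\le2^d\exp(h_{k^+})\le2^d|\omega|^m$ and $|\omega|>2$. Solving backward gives $|\psi_t|\le2a+2^d$ for $2d\le t\le k'-m$.

After at most $d-1$ such steps, $|g(z)\varphi_t|\le C\sqrt n$ for $2d\le t\le k$, where $g$ is the product of the factors that are not fast at $k$. The absolute values of the coefficients of $g$ sum to at most $2^d$, and $|g(0)|\ge\exp(-dh_k/m)$. Solving forward, and using $h_k\ge m$, we find for large $n$ that

$$h_t-h_{t-1}\le Ch_k/m\qquad(1\le t\le k). \tag{4.3}$$

Define $h_t'$ in the same way as $h_t$, with $x_i$ in place of $\varphi_i$. By (1.7) and $x_t=c'\varphi_t$, we have $|h_t-h_t'|\le C$ for $t<n$. Hence the increments of $h'_t$ also satisfy the bound in (4.3).

Suppose $h_k>4m$. For large $n$, $h_0'<h_k/4$ and $h'_{k-d}\ge3h_k/4$. At each strict increase, $h_t'=\log|x_t|$. There are thus at least $m/C$ times $t\le k-d$ with $\log|x_t|\ge h_k/2$. On the other hand, $\sum_{t<n}\alpha_t=O(n)$ by (1.10). Combining (3.4), (3.5) and (3.3) with $a=e_t$ gives

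$$\frac{mh_k}{C}\le\sum_{t\le k-d}\log^+|x_t|\le C(n+L_{k+1})\le C(n+h_k).$$

Whether or not $h_k>4m$, it follows that $h_k=O(\sqrt n)$, and hence $L_k=O(\sqrt n)$. The last assertion follows from (1.10), since $\sum_{t<n}\ell_t\le L_k+n-k$. □

LEMMA 4.2. *Along $\mathcal T$, $R_n=O((\log\log n)^2)$.*

PROOF. Let $E_n=W_n+\sum_{n/2\le t<n}\alpha_t$, which is $O(\sqrt n)$, and let $I_n=\{t:n/2+d\le t\le3n/4\}$. By the ergodic theorem, for large $n$ and uniformly over real polynomials $g$ of degree less than $d$ and unit norm,

$$\sum_{t\in I_n}(g(z)w_t)^2\ge\sigma^2|I_n|/2,\qquad \sum_{t\in I_n}(g(z)w_t)^4\le C|I_n|.$$

Schwarz's inequality then gives $\gamma>0$ such that $|g(z)w_t|\ge\sigma/2$ for more than $\gamma n$ values of $t\in I_n$.

Next apply Markov's inequality to the sums in (3.5), (4.1), Lemma 4.1 and the definition of $E_n$. If $C$ is large enough, all but at most $\gamma n$ values of $t\in I_n$ satisfy

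$$Z_i\le C,\qquad s_i\le1,\qquad \alpha_i+(v'\varphi_i)^2\le CE_n/n\qquad\text{whenever }|i-t|\le d.$$

For these $t$, (3.4) and (1.6) give $([v,c](z)w_t)^2\le CE_n/n$. If $[v,c]\ne0$, take $g$ proportional to it. The two sets of times intersect, and therefore $|[v,c]|^2\le CE_n/n$.

Write $v=\kappa c+r$ with $r\perp c$. By Lemma 1.1, $|r|^2\le CE_n/n\to0$, so $\kappa$ is bounded away from zero. Since $\kappa x_t=v'\varphi_t-r'\varphi_t$,

$$R_n\le CW_n+C(E_n/n)(n+R_n),\qquad\text{whence}\quad R_n\le CE_n.$$

Finally, (1.8) shows that $L_n-L_{\lceil n/2\rceil}\le C\log\bar R_n$. Using $\alpha_t\le W_t\log(1+s_t)$ and (2.2), we arrive at

$$R_n\le C(\log\bar R_n+\log\log n)\log\bar R_n,$$

which implies the lemma. □

The next lemma makes no reference to $\mathcal T$. Least squares must accumulate prediction errors of order $\log n$, and Theorem 3.3 converts enough of them into control errors.

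LEMMA 4.3. *With probability 1, $R_n/(\log\log n)^2\to\infty$.*

PROOF. Write $N=\log n$ and $t_0=\lceil N\rceil$. Suppose that $R_n=O(\log^2N)$ along a sequence of values of $n$, to which we restrict attention. By (2.2), $\max_{t\le n}W_t=O(\log N)$.

Let $V_t^\perp$ be the compression of $V_t$ to $c^\perp$. By Lemma 1.1 and the ergodic theorem, its eigenvalues lie between $t/C$ and $Ct$ for $t_0\le t\le n$. The Schur complement

$$\rho_t=\frac{\det V_t}{\det V_t^\perp}=\min_{r\perp c}\,(c/|c|+r)'V_t(c/|c|+r)$$

is nondecreasing in $t$, and $0<\rho_0\le\rho_n\le C\bar R_n$. Define $s_t^\perp$ by $1+s_t^\perp=\det V_{t+1}^\perp/\det V_t^\perp$. For large $n$ and $t_0\le t<n$,

$$1+s_t=(1+s_t^\perp)\rho_{t+1}/\rho_t,\qquad s_t^\perp\le C(|\xi_t|^2+|\chi_t|^2)/t\le1. \tag{4.4}$$

In particular, $\ell_t\ge\frac12\log(1+s_t^\perp)$ in this range. Summing gives $\sum_{t<n}\ell_t\ge(d-1)N/2-O(\log N)$. Since $W_n=o(N)$, (1.10) yields

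$$\sum_{t<n}\alpha_t\ge\sigma^2N/4. \tag{4.5}$$

We now show that this sum is $o(N)$. The times $t<t_0$ and $t\ge n-d$ contribute at most $(L_{t_0}+d)\max_{t\le n}W_t=O(\log^2N)$. Among the other times, let $\mathcal E$ be the set on which $Z_t>\frac14\log N$. By (3.4), those outside $\mathcal E$ contribute $O(N^{1/2}R_n)=o(N)$.

By (3.5) and (1.8), $\sum_{i<t}Z_i\le Ct$ for $t_0\le t\le n-d$. Partial summation gives

$$\sum_{t\in\mathcal E}t^{-1}\le CN/\log N.$$

For $2^j\le t<2^{j+1}$, put $X_t=(1+\eta_j)|\xi_t|^2$. Since $\sup_tEX_t^4<\infty$, the series $\sum_{t\ge16} X_t^4/\{t\log t\,(\log\log t)^2\}$ converges a.s. Hence $\sum_{1\le t\le n}X_t^4/t=O(N\log^2N)$. From (2.1), (4.4) and Hölder's inequality,

$$\begin{aligned}\sum_{t\in\mathcal E}\alpha_t&\le\sum_{t\in\mathcal E}W_t\log(1+s_t)\le C\log\bar R_n\sum_{t\in\mathcal E}\frac{X_t}{t}+O(\log^3N)\\ &\le C(\log\log N)\Big(\frac N{\log N}\Big)^{3/4}(N\log^2N)^{1/4}+O(\log^3N)=o(N).\end{aligned}$$

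This contradicts (4.5). □

THEOREM 4.4. *Under (A1)–(A3), the regulator (1.2)–(1.3) satisfies, with probability 1,*

$$\theta_n\to\theta,\qquad c_n\to c,\qquad R_n=o(n),\qquad n^{-1}\sum_{t<n}\varphi_t\varphi_t'\to\Gamma.$$

*In particular, it is stable and has the same long-run input and output variances as the true controller.*

PROOF. By Lemmas 4.2 and 4.3, $\mathcal T$ is finite for every $\delta>0$. Thus $\theta_n\to\theta$, and $c_n\to c$ by (A2). Since $x_t=(c-c_t)'\varphi_t$, (1.7) gives $R_n=o(n+R_n)$, so $R_n=o(n)$. The last limit follows from (1.7) and the ergodic theorem. □

COROLLARY 4.5. *For every plant satisfying (A1) and (A2), Theorem 4.4 holds for all target polynomials outside the zero set of a nonzero polynomial in their coefficients. Hence it holds a.s. for every such plant if the $d-1$ free coefficients of $H$ are drawn once, independently of the noise, from any density on the stable polynomials.*

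PROOF. The map $H\mapsto c=M(\theta)^{-1}H$ is an affine bijection between $\{H(0)=1\}$ and the vectors with first coordinate 1. For $q=1$, (A3) always holds. Otherwise it fails only where the resultant of $F^\sharp$ and $G^\sharp$ vanishes. This resultant is a polynomial in $c$ and is nonzero when $G^\sharp=1$. □

EXAMPLE 4.6. The plant $y_{t+1}=u_t+3u_{t-1}+2y_t+w_{t+1}$ is unstable and nonminimum phase. For $H=1$ we have $c=(1,6/5,4/5)'$, and (A2) and (A3) hold. The model $\theta-\frac52c=(-3/2,0,0)'$ is singular, yet data generated by the true controller cannot distinguish it from $\theta$. By Theorem 4.4, the estimates converge to $\theta$ even if started arbitrarily near this model, and $n^{-1}\sum_{t<n}y_t^2\to61\sigma^2/25$.

REMARK 4.7. We have not determined what happens when (A3) fails. That assumption is used for the kernel statement in Lemma 1.1 and for the second inequality of Lemma 3.1. Colored noise and nonzero reference signals are also outside the scope of Theorem 4.4.

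**5. Rates of convergence and a logarithm law.** Once consistency is known, the control law can be linearized. The controller converges at the usual iterated logarithm rate, while information in the direction $c$ accumulates only logarithmically.

THEOREM 5.1. *Under (A1)–(A3), with probability 1,*

$$|c_n-c|^2=O\Big(\frac{\log\log n}{n}\Big),\qquad |\theta_n-\theta|^2=O\Big(\frac{\log\log n}{\log n}\Big),$$

$$\sum_{t<n}e_t^2\sim(p+q-1)\sigma^2\log n,\qquad R_n\asymp\lambda_{\min}(V_n)\asymp\log n.$$

PROOF. Write $\theta_t-\theta=\kappa_tc+r_t$ with $r_t\perp c$. Since $M(\theta_t)c=H+z[r_t,c]$,

$$c_t-c=-J_tr_t,\qquad x_t=(J_tr_t)'\varphi_t,\qquad e_t=r_t'\varphi_t+\kappa_tx_t, \tag{5.1}$$

where $J_tr=M(\theta_t)^{-1}z[r,c]$. By Theorem 4.4, $J_t$ converges to the corresponding map $J$ at $\theta$. Project the first identity of Lemma 1.2 onto $c^\perp$, using $V_tc=V_0c+\sum_{i<t}\varphi_ix_i$. This gives

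$$t|r_t|\le C\Big(1+|S_t|+|\kappa_t|\sum_{i<t}|\varphi_i|^2|r_i|\Big). \tag{5.2}$$

By Corollary 4.2 of de la Peña, Klass and Lai (2004), if $\exp(\lambda a_t-\lambda^2b_t^2/2)$ is a supermartingale with mean at most 1 for all $\lambda>0$, then $\limsup a_t/\{b_t(\log\log b_t)^{1/2}\}\le\sqrt2$ a.s. on $\{b_t\to\infty\}$. Apply this to the coordinates of $\pm S_t$ with $b_t^2=\nu^2\operatorname{tr}V_t$. We obtain $|S_t|=O(t\gamma_t)$, where $\gamma_t^2=\log\log(t+16)/(t+16)$. Partial summation gives $\sum_{i<t}|\varphi_i|^2\gamma_i=O(t\gamma_t)$. Thus (5.2) implies

$$|r_t|/\gamma_t\le C+C|\kappa_t|\max_{i<t}|r_i|/\gamma_i.$$

Since $\kappa_t\to0$, we conclude that $r_t=O(\gamma_t)$, which proves the bound on $c_n-c$. It also gives $R_n=O(\log n\log\log n)$, and then $W_n=O(\log\log n)$ by (2.2).

All moments of $\xi_t$ and $w_t$ are finite. Hence (1.7), (5.1) and (1.8) give successively

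$$|\varphi_t|\le t^{o(1)},\qquad |x_t|+|\chi_t|\le t^{-1/2+o(1)},\qquad s_t\le t^{-1+o(1)}.$$

Therefore $\sum_{t<n}\ell_t=L_n+O(1)\sim(d-1)\log n$ by (1.8). The logarithm law for $\sum e_t^2$ now follows from (1.10).

By (1.3), (1.8) and Schwarz's inequality,

$$|r_{t+1}-r_t|\le C(\bar R_{t+1}\ell_t/t)^{1/2}|\varepsilon_{t+1}|\le t^{-1+o(1)}.$$

Partition the positive integers into consecutive blocks, the block beginning at $T$ having length $\lceil T^{1/4}\rceil$. On this block, $|r_t-r_T|\le T^{-3/4+o(1)}$. Since $\xi_t$ is a linear process with geometrically decaying coefficients, the inequalities of Burkholder and Minkowski show that the block average of $\xi_t\xi_t'-\Gamma$ has $L_{10}$-norm $O(T^{-1/8})$. These averages tend to zero a.s. by the Borel–Cantelli lemma. Consequently, for any matrices $K_t\to K$,

$$\sum_{t<n}\{(K_tr_t)'\varphi_t\}^2=\sum_{t<n}r_t'K'\Gamma Kr_t+o\Big(\sum_{t<n}|r_t|^2\Big)+O(1). \tag{5.3}$$

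With $K_t=I+\kappa_tJ_t$, the left side is $\sum_{t<n}e_t^2$. Hence $\sum_{t<n}|r_t|^2\asymp\log n$. For $0\ne r\perp c$, the vector $Jr$ is nonzero by Lemma 1.1. Its first coordinate is the constant term of $z[r,c]$, which is zero, so $Jr\notin\mathbf Rc$. Thus $J'\Gamma J$ is positive definite on $c^\perp$, and (5.3) with $K_t=J_t$ gives $R_n\asymp\log n$.

Finally, $c'V_nc\asymp\log n$ and the eigenvalues of $V_n^\perp$ are of order $n$. The cross term satisfies $|V_nc|=O(n\gamma_n)=o(\sqrt{n\log n})$. It follows that $\lambda_{\min}(V_n)\asymp\log n$. The inequality $|\theta_n-\theta|^2\le W_n/\lambda_{\min}(V_n)$ completes the proof. □

REMARK 5.2. The consistency criterion of Lai and Wei (1982) requires $\lambda_{\min}(V_n)/\log\lambda_{\max}(V_n)\to\infty$, and their counterexample shows that least squares can be inconsistent when this ratio stays bounded. By Theorem 5.1, the ratio stays bounded here. Consistency holds because the mixture in Theorem 2.1 reduces the bound on $W_n$ from order $\log n$ to order $\log\log n$.
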